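\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sg}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\tfrac12}

\title[Jacquet modules of representations of segment type]{A short proof of the Mati\'c--Tadi\'c formulas for Jacquet modules of representations of segment type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta$ be an irreducible essentially square integrable representation of a general linear group over a non-archimedean local field $F$, and $\sigma$ an irreducible cuspidal representation of $Sp(n,F)$ or $SO(2n+1,F)$. Mati\'c and Tadi\'c computed the Jacquet modules of the irreducible subquotients of $\delta\rtimes\sigma$. We give a short proof of their formulas, with no induction on the segment. The reducibility criterion and the composition series of $\delta\rtimes\sigma$ are obtained in the course of the proof.
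\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ whose characteristic is not two, and let $\nu=|\det|_F$. An irreducible cuspidal representation $\rho$ of a general linear group over $F$ and real numbers $a,b$ with $b-a\in\Z_{\ge0}$ determine an essentially square integrable representation $\delta([\nu^a\rho,\nu^b\rho])$, which we abbreviate to $\delta[a,b]$. We set $\delta[a,a-1]=1$, and $\delta[a,b]=0$ for $b<a-1$. In the notation of \cite{Z}, its Jacquet modules are given by
\begin{equation}\label{mstar}
m^*(\delta[a,b])=\sum_{i=a-1}^{b}\delta[i+1,b]\otimes\delta[a,i].
\end{equation}

Mati\'c and Tadi\'c \cite{MT} found the counterpart of \eqref{mstar} for the irreducible subquotients of $\delta[a,b]\rtimes\sigma$, where $\sigma$ is an irreducible cuspidal representation of a symplectic or split odd special orthogonal group. Their proof has three cases. In each, the top Jacquet modules and those of $GL$-type are settled first, using a double induction, and the other terms are then distributed among the subquotients. It takes as input Tadi\'c's results in \cite{T-irr,T-seg}, Mui\'c's composition series \cite{Mu}, and the Jacquet modules of strongly positive and ladder representations. In characteristic zero, Atobe has since computed the Jacquet modules of all tempered representations \cite{At1} and of a class of ladder representations of classical groups \cite{At2}. His results rest on Arthur's classification.

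The proof given here uses none of these results. It needs only the general facts listed in Section 2. The main point is to expand the Jacquet modules of a subquotient in \emph{products} of two segment representations, rather than in irreducible representations. The coefficients may then be virtual, but they obey the same formula as the subquotient itself. Their cuspidal members form a step function which can jump only at the two cuspidal reducibility points. We determine this function for one long segment, and read off the result for all shorter segments from the coefficients.

Several ingredients come from earlier work. Comparing Jacquet modules for different parabolic subgroups is the method of \cite{T-irr}. Lemmas \ref{red} and \ref{sub} are known, and our proofs are condensed forms of the arguments behind the constructions in \cite{T-seg,MoT}. Lemma \ref{ranktwo} is also known (\cite{T-irr,MT}); we prove it by means of self-extensions. Coassociativity is used in \cite[Section 7]{MT} for strongly positive representations, and determinants of segment representations are familiar from the theory of ladder representations \cite{KL,LM}. The device of reaching small parameters through the Jacquet modules of large ones is known from M{\oe}glin's construction of Arthur packets, and appears in \cite{At2}.

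The paper is organized as follows. Section 2 fixes notation, and Section 3 contains three lemmas on induced representations. The coefficients are introduced in Section 4. Section 5 treats long segments, and Section 6 deduces the general case.

We now state the result. Let $\rho$ be self-dual. As in \cite{MT}, we assume that there is $\alpha\in\frac12\Z_{\ge0}$ such that, for real $t$, the representation $\nu^t\rho\rtimes\sigma$ reduces exactly when $t=\pm\alpha$. If $\alpha=0$, write $\rho\rtimes\sigma=\tau_1\oplus\tau_{-1}$. Let
\[
c,d\in\alpha+\Z,\qquad |c|\le d,\qquad I=\delta[-c,d]\rtimes\sigma .
\]
Following \cite{MT}, one defines $\delta_\pm[-c,d]$ and $L_\alpha[-c,d]$ by the rules below; a term to which no rule applies is zero. (They are denoted there by $\delta([\nu^{-c}\rho,\nu^d\rho]_\pm;\sigma)$ and $L_\alpha(\delta([\nu^{-c}\rho,\nu^d\rho]);\sigma)$.)
\begin{itemize}
\item If $I$ is irreducible, then $\delta_+[-c,d]=I$ when $d<\alpha$, and $L_\alpha[-c,d]=I$ otherwise.
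\item If $I$ reduces and $\alpha>0$, then $\delta_+[-c,d]$ is the irreducible subquotient whose minimal Jacquet module has a term with only non-negative exponents. If $I$ reduces and $\alpha=0$, it is the irreducible subquotient with a term $\beta\otimes\tau_1$ in one of its Jacquet modules.
\item If $I$ reduces and $c<d$, then $L_\alpha[-c,d]$ is the Langlands quotient of $I$.
\item If $I$ reduces and $c=d$, or if $I$ has length three, then $\delta_-[-c,d]$ is the irreducible subrepresentation other than $\delta_+[-c,d]$.
\end{itemize}
We also put $\delta_\pm[-d,c]=\delta_\pm[-c,d]$ and $L_\alpha[-d,c]=L_\alpha[-c,d]$.

\begin{theorem}[\cite{MT}]\label{main}
With this notation, the following hold.
\begin{enumerate}
\item[$(A1)$] The subquotients named above exist and are unique. The representation $I$ is multiplicity free, and in the Grothendieck group
\[
I=\delta_+[-c,d]+\delta_-[-c,d]+L_\alpha[-c,d].
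\]
It reduces if and only if $-c\le\alpha\le d$, and has length three if and only if $\alpha\le c<d$.

\item[$(A2)$] We have
\begin{align*}
\mu^*(\delta_\pm[-c,d])
={}&\sum_{-c-1\le i<j\le d}\delta[-i,c]\times\delta[j+1,d]\otimes\delta_\pm[i+1,j]\\
&+\sum_{\substack{-c-1\le i<j\le c\\ i+j<-1}}\delta[-i,c]\times\delta[j+1,d]\otimes L_\alpha[i+1,j]\\
&+\sum_{i=-c-1}^{\pm\alpha-1}\delta[-i,c]\times\delta[i+1,d]\otimes\sigma .
\end{align*}

\item[$(A3)$] If $c<d$ or $c<\alpha$, then
\begin{align*}
\mu^*(L_\alpha[-c,d])
={}&\sum_{\substack{-c-1\le i<j\le d\\ i+j\ge0}}L(\delta[-i,c],\delta[j+1,d])\otimes L_\alpha[i+1,j]\\
&+\sum_{i=\alpha}^{d}L(\delta[-i,c],\delta[i+1,d])\otimes\sigma .
\end{align*}
\end{enumerate}
\end{theorem}

In \cite{MT} the left-hand side of $(A3)$ is written with the Langlands quotient. This agrees with $L_\alpha[-c,d]$ except in the irreducible case $d<\alpha$, where the right-hand side is zero and the formula must be read as above.

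\section{Notation}

Let $G_n$ be the group of rank $n$ in one of the two series $Sp(n,F)$, $SO(2n+1,F)$. Representations are smooth, complex and of finite length. Induction and Jacquet functors are normalized and taken with respect to standard parabolic subgroups. We write $R$ and $R(G)$ for the direct sums of the Grothendieck groups of the $GL(n,F)$ and of the $G_n$, with their usual order. Parabolic induction is denoted by $\times$ and $\rtimes$, and
\[
m^*\colon R\to R\otimes R,\qquad \mu^*\colon R(G)\to R\otimes R(G)
\]
are the sums of the Jacquet modules for the Levi subgroups $GL(r,F)\times GL(n-r,F)$, respectively $GL(r,F)\times G_{n-r}$, $0\le r\le n$. The ring $R$ is commutative and $m^*$ is multiplicative. The irreducible representation of a general linear group with Langlands data $\delta,\delta'$ is denoted by $L(\delta,\delta')$. An entry $1$ is omitted, and the symbol is $0$ if an entry is $0$.

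We fix $\rho,\sigma,\alpha$ as in the introduction, with $\rho$ a representation of $GL(k,F)$. If $\beta$ is a subquotient of $\nu^{t_1}\rho\times\dots\times\nu^{t_l}\rho$, we call $t_1,\dots,t_l$ the exponents of $\beta$, and of any term $\beta\otimes\pi$. The part of $\mu^*(\pi)$ formed by the terms $\beta\otimes\sigma$ is the Jacquet module of $GL$-type, $s_{GL}(\pi)$.

The formulas become symmetric if segments are indexed by the points at which they are cut. Put $\Lambda=\alpha+\hf+\Z$. This set is stable under $w\mapsto-w$, and it is the disjoint union of
\[
\Lambda_-=\{w\in\Lambda: w<-\alpha\},\quad
\Lambda_0=\{w\in\Lambda: |w|<\alpha\},\quad
\Lambda_+=\{w\in\Lambda: w>\alpha\}.
\]
\emph{The letters $p,q,u,v,w$ always denote elements of $\Lambda$.} Set
\[
\sg uv=\delta[u+\hf,v-\hf],\qquad I(u,v)=\sg{-u}{v}\rtimes\sigma .
\]
Thus $I(u,v)=\sigma$ if $u+v=0$, and $I(u,v)=0$ if $u+v<0$. The representation $I$ of Theorem \ref{main} is $I(c+\hf,d+\hf)$.

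We shall use the following standard facts.

\medskip\noindent
(F1) (\cite{BZ,Ca}) Jacquet functors are exact and transitive, and satisfy Frobenius reciprocity. In particular $(m^*\otimes1)\circ\mu^*=(1\otimes\mu^*)\circ\mu^*$. An irreducible subquotient $\pi$ of $\nu^{t_1}\rho\times\dots\times\nu^{t_l}\rho\rtimes\sigma$ determines the multiset of the $|t_i|$, and $s_{GL}(\pi)\ne0$.

\medskip\noindent
(F2) (\cite{Z}) Formula \eqref{mstar} holds, that is, $m^*(\sg uv)=\sum_w\sg wv\otimes\sg uw$. For $u\le w\le v$ we have $\sg uv\hookrightarrow\sg wv\times\sg uw$. If $p<q$, $u\le p$ and $v\le q$, then in $R$
\begin{equation}\label{two}
L(\sg up,\sg vq)=
\begin{cases}
\sg up\times\sg vq,& u\ge v,\\
\sg up\times\sg vq-\sg vp\times\sg uq,& u<v.
\end{cases}
\end{equation}

\medskip\noindent
(F3) (\cite{T-Str}) In $R(G)$ we have $I(u,v)=I(v,u)$. If $\mu^*(\pi)=\sum\beta\otimes\pi'$, then
\begin{equation}\label{str}
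\mu^*(\delta[a,b]\rtimes\pi)=\sum_{\beta\otimes\pi'}\ \sum_{a-1\le i\le j\le b}
\delta[-i,-a]\times\delta[j+1,b]\times\beta\otimes\delta[i+1,j]\rtimes\pi'.
\end{equation}
For $\pi=\sigma$, the substitution $u=-i-\hf$, $v=j+\hf$ gives
\begin{equation}\label{full}
\mu^*(I(p,q))=\sum_{u\le p,\ v\le q}\sg up\times\sg vq\otimes I(u,v).
\end{equation}

\medskip\noindent
(F4) (Langlands classification, \cite{Ko}) If $|p|<q$, then $I(p,q)$ has a unique maximal proper subrepresentation. The corresponding quotient, the Langlands quotient, has multiplicity one in $I(p,q)$ and embeds in $I(q,p)$. In particular, it is not a subrepresentation of $I(p,q)$ if $I(p,q)$ reduces. For $p>0$, the representation $I(p,p)$ is unitarily induced, hence semisimple.

\medskip\noindent
(F5) (Casselman's criterion, \cite[\S4.4]{Ca}, \cite[\S III.1]{W}) An admissible representation with unitary central character is square integrable modulo the center if and only if the central exponents of its Jacquet modules are strictly positive. This condition depends only on the composition factors. Such a representation is unitarizable. For a subquotient of $I(p,q)$, the condition is that $t_1+\dots+t_r>0$ for $1\le r\le l$ and for every term $\nu^{t_1}\rho\otimes\dots\otimes\nu^{t_l}\rho\otimes\sigma$ of its minimal Jacquet module.

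\medskip
By (F1) and (F3), $\nu^\alpha\rho\rtimes\sigma$ has two composition factors, with Jacquet modules $\nu^{\alpha}\rho\otimes\sigma$ and $\nu^{-\alpha}\rho\otimes\sigma$. If $\alpha=0$, then $\tau_1\not\cong\tau_{-1}$, because $\dim\operatorname{End}(\rho\rtimes\sigma)\le2$ by Frobenius reciprocity.

\section{Subrepresentations of induced representations}

The first two lemmas will bound the length of $I(p,q)$ from below.

\begin{lemma}\label{red}
If $p>\alpha$, then $I(p,p)$ reduces.
\end{lemma}

\begin{proof}
Let $c=p-\hf\ge\alpha$, and suppose that $I=\delta[-c,c]\rtimes\sigma$ is irreducible. By (F2) there are irreducible $\pi\le\delta[\alpha,c]\rtimes\sigma$ and $\tau\le\nu^\alpha\rho\rtimes\sigma$ with
\[
I\le\delta[-c,\alpha-1]\rtimes\pi,\qquad \pi\le\delta[\alpha+1,c]\rtimes\tau .
\]

Let $\alpha=0$. Neither $\delta[-c,-1]$ nor $\delta[1,c]$ has the exponent $0$. So by \eqref{str} and (F1), $\tau$ is the only one of $\tau_{\pm1}$ which can occur as a second factor in $\mu^*(I)$. But both occur, in the term $u=v=\hf$ of \eqref{full}.

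Let $\alpha>0$, and write $s_{GL}(\tau)=\nu^t\rho\otimes\sigma$ with $t=\pm\alpha$. By \eqref{str}, $t$ is an exponent of every term of $s_{GL}(\pi)$ and of $s_{GL}(I)$. Since $s_{GL}(I)\ge\delta[1-\alpha,c]\times\delta[\alpha,c]\otimes\sigma$, we get $t=\alpha$. The only term of $s_{GL}(\delta[\alpha,c]\rtimes\sigma)$ with this exponent is $\delta[\alpha,c]\otimes\sigma$, so this term equals $s_{GL}(\pi)$. Therefore
\[
s_{GL}(I)\le\sum_{i=-c-1}^{\alpha-1}\delta[-i,c]\times\delta[i+1,\alpha-1]\times\delta[\alpha,c]\otimes\sigma .
\]
The summands with $i>-c-1$ have the exponent $c$ twice. Hence, by \eqref{two}, $\delta[-c,c]\otimes\sigma$ occurs once on the right. By \eqref{full} it occurs twice on the left, a contradiction.
\end{proof}

\begin{lemma}\label{sub}
Let $0<p<q$, and suppose that $I(p,p)$ reduces. Then $I(p,q)$ properly contains a direct sum of two irreducible representations.
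\end{lemma}

\begin{proof}
By (F2), $I(p,q)$ is a subrepresentation of $\Pi=\sg pq\rtimes I(p,p)$. All exponents of $\sg pq$ exceed $p$, and all exponents in $\mu^*(I(p,p))$ are less than $p$. So by \eqref{str}, the part of $\mu^*(\Pi)$ with first factor $\sg pq$ is $\sg pq\otimes I(p,p)$. By \eqref{full} all of it lies in $\mu^*(I(p,q))$, and $\Pi/I(p,q)$ has no such term. Every irreducible subrepresentation of $\Pi$ has such a term by Frobenius reciprocity, and is therefore contained in $I(p,q)$.

Since $I(p,p)$ is semisimple and reducible, $\Pi$ is decomposable. Thus $I(p,q)$ contains a direct sum of two irreducible representations. The inclusion is proper by (F4).
\end{proof}

The next lemma is needed to pass through the exponent $0$ when $\rho\rtimes\sigma$ is irreducible. Put $\delta=\delta[0,1]$. Then $\rho\times\nu\rho=\delta+L(\rho,\nu\rho)$ and
\[
s_{GL}(\delta\rtimes\sigma)=(\delta+\rho\times\nu\rho+\delta[-1,0])\otimes\sigma .
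\]

\begin{lemma}\label{ranktwo}
Let $\alpha>0$, and let $\pi$ be an irreducible subrepresentation of $\delta\rtimes\sigma$. Then $s_{GL}(\pi)\ge(\delta+\rho\times\nu\rho)\otimes\sigma$.
\end{lemma}

\begin{proof}
We first recall why $\operatorname{Ext}^1(\delta,\delta)$ is one-dimensional (compare \cite{V}). Let $\omega$ be the central character of $\delta$, and $z$ the scalar matrix of a uniformizer. For an extension $E$ of $\delta$ by $\delta$, the operator $E(z)-\omega(z)$ induces a map from the quotient to the subrepresentation. This is a scalar $\lambda(E)$, which depends linearly on the class of $E$. If $\lambda(E)=0$, then $E$ has a central character, since the compact part of the center acts semisimply. In that case $\nu^{-1/2}E$ is unitarizable by (F5), and $E$ splits. So $\lambda$ is injective, and every non-split $E$ is isomorphic to
\[
E_0\colon g\mapsto\delta(g)\otimes\begin{pmatrix}1&\log\nu(g)\\0&1\end{pmatrix},
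\]
for which $\lambda(E_0)\ne0$. On the Jacquet module of $E_0$ for $GL(k,F)\times GL(k,F)$, the center of the first factor does not act by scalars.

In the rest of the proof, Jacquet modules are not semisimplified. We split them into generalized eigenspaces for the center of the Levi subgroup. Let $W$ be the summand of the minimal Jacquet module of $\pi$ whose composition factors are $\nu\rho\otimes\rho\otimes\sigma$. It is non-zero by Frobenius reciprocity. The only term of $\mu^*(\delta\rtimes\sigma)$ with first factor $\nu\rho$ is the irreducible representation $\nu\rho\otimes\rho\rtimes\sigma$. By transitivity, $W\cong\nu\rho\otimes J$, where $J$ is the Jacquet module of $\rho\rtimes\sigma$. Now $J$ has length two, and it does not split, because
\[
\operatorname{Hom}(J,\rho\otimes\sigma)\cong\operatorname{End}(\rho\rtimes\sigma)=\mathbb C .
\]
Since the Jacquet module of $L(\rho,\nu\rho)$ is $\rho\otimes\nu\rho$ and $W$ has length two, $s_{GL}(\pi)$ contains $\delta\otimes\sigma$ twice.

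Suppose that it does not contain $L(\rho,\nu\rho)\otimes\sigma$. The representation $\sigma$ is projective, being a cuspidal representation of a group with finite center. So the summand with exponents $0,1$ of the $GL$-type Jacquet module of $\pi$ is $E\otimes\sigma$, for an extension $E$ of $\delta$ by $\delta$. Its minimal Jacquet module $W$ does not split, hence $E\cong E_0$. But the center of the first $GL(k,F)$ acts on $W\cong\nu\rho\otimes J$ by scalars. This is a contradiction.
\end{proof}

\section{Coefficients of Jacquet modules}

Let $R_{u,v}=R_{v,u}$ be the subgroup of $R(G)$ generated by the composition factors of $I(u,v)$. In this section we assume that $|p|<q$.

\begin{lemma}\label{coef}
For $\pi\in R_{p,q}$ there are unique elements $\pi_{u,v}\in R_{u,v}$, $u\le p$, $v\le q$, such that
\begin{equation}\label{exp}
\mu^*(\pi)=\sum_{u\le p,\ v\le q}\sg up\times\sg vq\otimes\pi_{u,v}.
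\end{equation}
They satisfy
\begin{equation}\label{her}
\mu^*(\pi_{u,v})=\sum_{u'\le u,\ v'\le v}\sg{u'}u\times\sg{v'}v\otimes\pi_{u',v'}.
\end{equation}
If $0\le\pi\le I(p,q)$ and $u\le v$, then $0\le\pi_{u,v}\le I(u,v)$.
\end{lemma}

\begin{proof}
Since $p\ne q$, the irreducible representations $K_{u,v}=L(\sg up,\sg vq)$ are pairwise inequivalent. By \eqref{two}, the products $\sg up\times\sg vq$ are related to them by a unitriangular matrix. So the products are linearly independent, which gives uniqueness.

For existence we may assume $0\le\pi\le I(p,q)$. By \eqref{two} and \eqref{full},
\[
\mu^*(I(p,q))=\sum_{u\le v}K_{u,v}\otimes I(u,v)+\sum_{u>v}K_{u,v}\otimes2I(u,v).
\]
Hence $\mu^*(\pi)=\sum K_{u,v}\otimes Z_{u,v}$ with $Z_{u,v}\in R_{u,v}$, and $0\le Z_{u,v}\le I(u,v)$ for $u\le v$. By \eqref{two}, formula \eqref{exp} holds with $\pi_{u,v}=Z_{u,v}$ for $u\le v$ and $\pi_{u,v}=Z_{u,v}-Z_{v,u}$ for $u>v$.

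Finally, apply $1\otimes\mu^*$ and $m^*\otimes1$ to \eqref{exp}. The results agree by (F1). Comparing the coefficients of $\sg up\times\sg vq$ in the first tensor factor gives \eqref{her}.
\end{proof}

\begin{definition}
We call the $\pi_{u,v}$ the coefficients of $\pi$. The profile of $\pi$ is the function $f_\pi\colon\Lambda\cap[-p,q]\to\Z$ given by $\pi_{-w,w}=f_\pi(w)\,\sigma$.
\end{definition}

The part of $GL$-type in \eqref{her} reads
\begin{equation}\label{gl}
s_{GL}(\pi_{u,v})=\sum_{-u\le w\le v}f_\pi(w)\,\sg{-w}u\times\sg wv\otimes\sigma .
\end{equation}
Coefficients and profiles are additive in $\pi$, and they have the following properties.

\begin{enumerate}
\item[(P1)] The coefficients of $I(p,q)$ are the $I(u,v)$, and its profile is the constant $1$.
\item[(P2)] If $0<\pi\le I(p,q)$, then $f_\pi\ne0$, and $f_\pi(w)\in\{0,1\}$ for $w\ge0$.
\item[(P3)] The Langlands quotient is the only composition factor of $I(p,q)$ with $f_\pi(q)=1$.
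\item[(P4)] If $|u|<v$, then the coefficient of $\pi_{u,v}\in R_{u,v}$ at $(u',v')$ is $\pi_{u',v'}$, so its profile is the restriction of $f_\pi$. If also $v\le p$, then the coefficient of $\pi_{v,u}\in R_{u,v}$ at $(u',v')$ is $\pi_{v',u'}$, so its profile is $w\mapsto f_\pi(-w)$.
\end{enumerate}
Indeed, (P1) is \eqref{full}, and (P2) follows from (F1) and Lemma \ref{coef}. The number $f_\pi(q)$ is the multiplicity of $K_{-q,q}\otimes\sigma=\sg{-q}p\otimes\sigma$ in $\mu^*(\pi)$, so (P3) follows from (F4), Frobenius reciprocity and (P1). Property (P4) follows from \eqref{her} and the commutativity of $R$.

\begin{lemma}\label{step}
Every profile is constant on the intersection of its domain with each of $\Lambda_-$, $\Lambda_0$ and $\Lambda_+$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is irreducible. Let $t\in\alpha+\Z$ satisfy $-p<t<q$ and $t\ne\pm\alpha$. We must show that $f_\pi(t-\hf)=f_\pi(t+\hf)$.

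The coefficient $\pi_{\frac12-t,\frac12+t}$ is a multiple of the irreducible representation $\nu^t\rho\rtimes\sigma$. By \eqref{gl},
\[
f_\pi(t-\hf)\,\nu^t\rho+f_\pi(t+\hf)\,\nu^{-t}\rho
\]
is therefore a multiple of $\nu^t\rho+\nu^{-t}\rho$. This settles the case $t\ne0$.

If $t=0$, then $\alpha>0$, $p\ge\hf$ and $q\ge\frac32$. We have $0\le\pi_{\frac12,\frac32}\le\delta[0,1]\rtimes\sigma$, and the part of $s_{GL}(\pi_{\frac12,\frac32})$ with exponents $0,1$ is
\[
\big(f_\pi(-\hf)\,\delta[0,1]+f_\pi(\hf)\,\rho\times\nu\rho\big)\otimes\sigma .
\]
By Lemma \ref{ranktwo}, one composition factor of $\delta[0,1]\rtimes\sigma$ carries all terms with these exponents. So the two values are both $1$ or both $0$.
\end{proof}

\begin{lemma}\label{len}
Let $0\le\pi\le I(p,q)$.
\begin{enumerate}
\item[(i)] For $0<u\le p$, the length of $\pi_{u,u}$ is at most $f_\pi(-u)+f_\pi(u)$.
\item[(ii)] If $p<\alpha$, the length of $\pi$ is at most the number of those sets among $\Lambda_0,\Lambda_+$ on which $f_\pi$ takes a non-zero value.
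\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each composition factor of the semisimple representation $I(u,u)$ has $\sg{-u}u\otimes\sigma$ in its Jacquet module, by Frobenius reciprocity. In \eqref{gl} with $v=u$, this term comes only from $w=\pm u$, since the other summands have the exponent $u-\hf$ twice. So its multiplicity in $s_{GL}(\pi_{u,u})$ is $f_\pi(-u)+f_\pi(u)$.

(ii) The domain of the profiles does not meet $\Lambda_-$. If it meets $\Lambda_0$, it contains the non-negative point $\min(q,\alpha-\hf)$ of $\Lambda_0$. By (P2) and Lemma \ref{step}, the profile of each composition factor takes only the values $0$ and $1$, and takes the value $1$ on at least one of the two sets. By (P1), each set is used in this way by at most one composition factor.
\end{proof}

\section{Representations corresponding to segments containing $[\nu^{-\alpha}\rho,\nu^\alpha\rho]$}

In this section $\alpha<p<q$. By Lemma \ref{step}, we may write a profile as the triple $(f_-,f_0,f_+)$ of its values on $\Lambda_-,\Lambda_0,\Lambda_+$. If $\alpha=0$, then $\Lambda_0$ is empty and the middle entry is to be ignored.

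\begin{theorem}\label{long}
The representation $I(p,q)$ has length three. Its composition factors are two subrepresentations $\pi^+,\pi^-$ and the Langlands quotient $\pi^L$, and their profiles are
\begin{equation}\label{prof}
f_{\pi^+}=(1,1,0),\qquad f_{\pi^-}=(1,0,0),\qquad f_{\pi^L}=(-1,0,1).
\end{equation}
If $\alpha=0$, the labels can be chosen so that $\pi^\pm_{\frac12,\frac12}=\tau_{\pm1}$, and we have $\pi^L_{\frac12,\frac12}=0$.
\end{theorem}

\begin{proof}
To a composition factor $\pi$ with profile $(f_-,f_0,f_+)$ attach the pair
\[
(f_-+f_+,\ f_+).
\]
Its entries are non-negative integers, by Lemma \ref{len}(i) and (P2). If $f_-+f_+=0$, then $\pi_{p,p}=0$ by Lemma \ref{len}(i). In \eqref{gl} with $u=v=p$, the summands for $w$ and $-w$ then cancel whenever $w>\alpha$, and what remains gives $f_0=0$. Since $f_\pi\ne0$, the pair is never $(0,0)$.

By (P1) the pairs add up to $(2,1)$. By Lemmas \ref{red} and \ref{sub} there are at least three of them. So there are exactly three, namely $(1,0)$, $(1,0)$ and $(0,1)$. The last belongs to the Langlands quotient by (P3), and it has $f_0=0$ by the previous paragraph. The first two then belong to the subrepresentations of Lemma \ref{sub}. If $\alpha>0$, their values $f_0$ are $1$ and $0$ in some order, by (P1) and (P2). This proves \eqref{prof}.

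If $\alpha=0$, the three coefficients at $(\hf,\hf)$ add up to $\tau_1+\tau_{-1}$. By Lemma \ref{len}(i) their lengths are at most $1$, $1$ and $0$, which gives the last claim.
\end{proof}

\section{Representations corresponding to arbitrary segments}

Let $c,d$ be as in Theorem \ref{main}. Choose $P\in\Lambda$ with $P>\max(\alpha,d)$, and let $\pi^+,\pi^-,\pi^L$ be the composition factors of $I(P,P+1)$ given by Theorem \ref{long}. By (P1),
\begin{equation}\label{sum}
I(u,v)=\pi^+_{u,v}+\pi^-_{u,v}+\pi^L_{u,v}\qquad(u,v\le P).
\end{equation}
The Jacquet modules of these coefficients are known from \eqref{her}. It remains to identify the coefficients, first for $u\le v$ and then for $u>v$.

\begin{lemma}\label{ident}
Let $u\le v\le P$ and $u+v>0$.
\begin{enumerate}
\item[$(B1)$] Each term on the right of \eqref{sum} is irreducible or zero, and
\[
\pi^+_{u,v}\ne0\iff u>-\alpha,\qquad
\pi^-_{u,v}\ne0\iff u>\alpha,\qquad
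\pi^L_{u,v}\ne0\iff v>\max(u,\alpha).
\]
\item[$(B2)$] Statement $(A1)$ holds for $I(u,v)$, and
\[
\pi^\pm_{u,v}=\delta_\pm[\hf-u,v-\hf],\qquad \pi^L_{u,v}=L_\alpha[\hf-u,v-\hf].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The three terms are non-negative by Lemma \ref{coef}.

Let $u<v$. By (P4), their profiles are the restrictions of \eqref{prof} to $[-u,v]$. If $u>\alpha$, all three are non-zero, and $I(u,v)$ has length three by Theorem \ref{long}. If $u<\alpha$, then $[-u,v]$ misses $\Lambda_-$, meets $\Lambda_0$ exactly when $u>-\alpha$, and meets $\Lambda_+$ exactly when $v>\alpha$. So $(B1)$ follows from Lemma \ref{len}(ii).

Let $u=v$. Lemma \ref{len}(i) gives $\pi^L_{u,u}=0$. If $u>\alpha$, it also shows that $\pi^\pm_{u,u}$ have length at most one, so both are irreducible by Lemma \ref{red}. If $u<\alpha$, it gives $\pi^-_{u,u}=0$. In this case $I(u,u+1)$ has length at most two by Lemma \ref{len}(ii), so $\pi^+_{u,u}=I(u,u)$ is irreducible by Lemma \ref{sub}. This proves $(B1)$.

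By $(B1)$, the representation $I(u,v)$ reduces exactly when $-u<\alpha<v$, and has length three exactly when $\alpha<u<v$. If it is irreducible, it equals $\pi^+_{u,v}$ for $v<\alpha$ and $\pi^L_{u,v}$ otherwise. This agrees with $(B2)$.

Suppose that it reduces. By (P3), if $u<v$, then $\pi^L_{u,v}$ is the Langlands quotient and the other two terms are not. We now check that $\pi^+_{u,v}$ is the only term with the property defining $\delta_+$.

For $\alpha=0$, this follows from \eqref{her} and the last claim of Theorem \ref{long}, since $\tau_1$ lies in $R_{u',v'}$ only for $u'=v'=\hf$.

For $\alpha>0$, only summands with $|w|>\alpha$ occur in formula \eqref{gl} for $\pi^-_{u,v}$ and $\pi^L_{u,v}$. Each of them has the exponent $-\alpha$, because $u,v>-\alpha$. On the other hand, $s_{GL}(I(u,v))$ has a summand with only non-negative exponents: take $w=-u$ if $u\le0$, and $w\in\Lambda\cap\{0,\hf\}$ if $u>0$. It must belong to $\pi^+_{u,v}$.

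It follows that the non-zero terms are pairwise inequivalent. Finally, if $u>\alpha$, the irreducible subrepresentations of $I(u,v)$ are exactly $\pi^\pm_{u,v}$, by Theorem \ref{long} and (F4). This identifies $\pi^-_{u,v}$ and proves $(B2)$.
\end{proof}

\begin{lemma}\label{flip}
Let $u<v\le P$ and $u+v\ge0$. Then
\[
\pi^\pm_{v,u}=\pi^\pm_{u,v}+\pi^L_{u,v},\qquad \pi^L_{v,u}=-\pi^L_{u,v}.
\]
\end{lemma}

\begin{proof}
Reversing the triples in \eqref{prof} gives
\[
f_{\pi^\pm}(-w)=f_{\pi^\pm}(w)+f_{\pi^L}(w),\qquad f_{\pi^L}(-w)=-f_{\pi^L}(w).
\]
For $u+v=0$ this is the claim. For $u+v>0$ it shows, by (P4), that the two sides of each identity are elements of $R_{u,v}$ with the same profile. If $u>\alpha=0$, they also have the same coefficient at $(\hf,\hf)$, by (P4) and $\pi^L_{\frac12,\frac12}=0$.

These data determine an element of $R_{u,v}$. Indeed, the non-zero terms on the right of \eqref{sum} form a basis of this group. If $u<\alpha$, their profiles are non-zero and have disjoint supports. If $u>\alpha>0$, their profiles are the independent triples \eqref{prof}. If $u>\alpha=0$, the value of the profile at $v$ and the coefficient at $(\hf,\hf)$ form the independent pairs $(0,\tau_1)$, $(0,\tau_{-1})$ and $(1,0)$.
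\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=c+\hf$ and $q=d+\hf$, so that $p\le q\le P$. Lemma \ref{ident} gives $(A1)$, together with $\delta_\pm[-c,d]=\pi^\pm_{p,q}$ and $L_\alpha[-c,d]=\pi^L_{p,q}$. By \eqref{her}, for $\pi\in\{\pi^+,\pi^-,\pi^L\}$ we have
\begin{equation}\label{final}
\mu^*(\pi_{p,q})=\sum_{u\le p,\ v\le q}\sg up\times\sg vq\otimes\pi_{u,v}.
\end{equation}
Write $u=-i-\hf$ and $v=j+\hf$. Then $\sg up=\delta[-i,c]$ and $\sg vq=\delta[j+1,d]$, while $u+v=j-i$ and $v-u=i+j+1$. So the sum runs over $-c-1\le i\le j\le d$.

Take $\pi=\pi^\pm$. For $i<j$, Lemmas \ref{ident} and \ref{flip} give
\[
\pi^\pm_{u,v}=
\begin{cases}
\delta_\pm[i+1,j],& i+j\ge-1,\\
\delta_\pm[i+1,j]+L_\alpha[i+1,j],& i+j<-1,
\end{cases}
\]
and $i+j<-1$ forces $j<c$. For $i=j$, by \eqref{prof}, the coefficient is $\sigma$ if $i\le\pm\alpha-1$ and $0$ otherwise. Thus \eqref{final} is $(A2)$.

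Take $\pi=\pi^L$ and $c<d$. The coefficients vanish for $u=v$, and they are antisymmetric by Lemma \ref{flip}. So \eqref{final} and \eqref{two} give
\[
\mu^*(\pi^L_{p,q})=\sum_{u<v}\big(\sg up\times\sg vq-\sg vp\times\sg uq\big)\otimes\pi^L_{u,v}
=\sum_{u<v}L(\sg up,\sg vq)\otimes\pi^L_{u,v}.
\]
Here $u<v$ means $i+j\ge0$. For $i<j$ the coefficient is $L_\alpha[i+1,j]$. For $i=j$ it is $\sigma$ if $i\ge\alpha$ and $0$ otherwise. This is $(A3)$. In the remaining case $c=d<\alpha$, every term of $(A3)$ is zero.
\end{proof}

The square integrability criterion stated with these formulas in \cite{MT} is a direct consequence.

\begin{corollary}
A non-zero $\delta_\pm[-c,d]$ is square integrable if and only if $\alpha\le c<d$ or $-c=\alpha>0$.
\end{corollary}

\begin{proof}
By the last sum in $(A2)$, the sequences of exponents in the minimal Jacquet module are the shuffles of $(c,c-1,\dots,-i)$ and $(d,d-1,\dots,i+1)$, for $-c-1\le i\le\min(d,\pm\alpha-1)$. By (F5), square integrability means that each of these decreasing strings is empty or has positive sum.

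If $\alpha\le c<d$, this holds because $c-i>0$ and $d+i+1>0$. If $-c=\alpha>0$, the only non-empty string is $(d,\dots,\alpha)$. If $c=d$, the second string has sum zero for $i=-c-1$. In the remaining case the sign is $+$ and $|c|<\alpha$, by $(B1)$. Then $i=|c|$ is allowed, and the first string is non-empty with non-positive sum.
\end{proof}

\end{document}
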